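\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=27mm]{geometry}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\form}{form}
\DeclareMathOperator{\sform}{sform}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\SL}{SL}
\newcommand{\F}{\mathfrak F}
\newcommand{\C}{\mathfrak C}
\newcommand{\E}{\mathfrak E}
\newcommand{\X}{\mathfrak X}
\newcommand{\Y}{\mathfrak Y}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathbf F}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.3em,itemsep=2pt}

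\title{On the number of $S_n$-closed subformations\\ of a one-generated formation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Problems 9.59 and 14.81 of the \emph{Kourovka Notebook} concern the finiteness of the set of subformations, and of $S_n$-closed subformations, of the formation $\form(G)$ generated by a finite group $G$. Burichenko and Lin found counterexamples of orders $240$ and $28800$. We call $G$ tame if, for every non-abelian chief factor $X$, the group $G/C_G(X)$ has no composition factor of prime order dividing $|X|$. We prove that if $G$ is tame, then every extension of a soluble group by $G$ generates a formation with finitely many subformations, even after passing to the $S_n$-closure. If $G$ is not tame, then for some prime $p$ the formation $\form(C_p\wr G)$ has infinitely many subformations, and its $S_n$-closure has infinitely many $S_n$-closed subformations. For arbitrary $G$, we prove that every subformation of $\form(G)$ is one-generated and has finitely many maximal subformations; in particular, there are at most countably many subformations. Finally, we show that the orders $240$ and $28800$ are the least possible.
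\end{abstract}

\begingroup
\renewcommand{\thefootnote}{}
\footnotetext{\textit{Keywords:} finite group, one-generated formation, subnormal subgroup, chief factor, wreath product.\newline
\textit{Mathematics Subject Classification (2020):} 20D10, 20D35, 20E10, 20F17.}
\endgroup

\section{Introduction}

Apart from free groups, every group in this paper is finite. A \emph{formation} is a non-empty class of groups closed under epimorphic images and finite subdirect products. It is \emph{$S_n$-closed} if it contains the subnormal subgroups of its members. We denote by $\form(G)$ and $\sform(G)$ the smallest formation and the smallest $S_n$-closed formation containing $G$. Formations of the first kind are called \emph{one-generated}. They include those of the second kind, because $\sform(G)$ is generated by the direct product of the subnormal subgroups of $G$. Other terminology follows \cite{DH}.

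Gasch\"utz asked whether $\form(G)$ always has finitely many subformations \cite[Problem~9.59]{Kourovka}. Bryant, Bryce and Hartley \cite{BBH} proved this for soluble groups. Their theorem was extended by Skiba to groups with no Frattini chief factor below the soluble residual (see \cite{SS}), and by Bryant and Foy \cite{BF} to extensions of a soluble group by a simple group. Burichenko \cite{Bur08} settled the groups of socle length at most $2$. He later showed that a double cover of $S_5$, of order $240$, is a counterexample \cite{Bur12}.

Skiba and Shemetkov posed the corresponding problem for $S_n$-closed subformations \cite[Problem~14.81]{Kourovka}. Lin \cite[Theorem~A]{Lin} recently answered it in the negative: for a group $G_0=(\SL_2(5)\rtimes C_2)\times\SL_2(5)$ of order $28800$, the formation $\form(G_0)$ has an infinite descending chain of $S_n$-closed subformations. Our main result identifies the non-abelian chief factors which can give rise to such chains.

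A group is called \emph{$p$-free} if it has no composition factor of order $p$. For a chief factor $X$ of $G$ and a subgroup $U\leq G$, put $\Aut_U(X)=U/C_U(X)$. We call $G$ \emph{tame} if $\Aut_G(X)$ is $p$-free for every non-abelian chief factor $X$ and every prime $p$ dividing $|X|$. We write $C_p\wr G$ for the regular wreath product.

\begin{maintheorem}\label{thm:A}
For a group $G$, the following statements are equivalent.
\begin{enumerate}
\item $G$ is tame.
\item If $H/R\simeq G$ for a soluble normal subgroup $R$ of a group $H$, then $\sform(H)$ has only finitely many subformations.
\item For every prime $p$, the formation $\form(C_p\wr G)$ has only finitely many subformations.
\item For every prime $p$, the formation $\sform(C_p\wr G)$ has only finitely many $S_n$-closed subformations.
\end{enumerate}
\end{maintheorem}

Thus every group which is not tame, such as $S_m$ with $m\geq5$ or $A_5\wr C_3$, yields counterexamples to both problems, with no assumption on Schur multipliers. In contrast, $A_5\wr C_7$ and all groups without abelian composition factors are tame.

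The positive part of Theorem~\ref{thm:A} follows from a finer result. For a non-abelian chief factor $X$ of $G$, there is a smallest normal subgroup $N_X=N_X(G)$ which does not centralize $X$. Let $M$ be an abelian chief factor of $G$ below $N_X$, of $p$-power order. We call $(X,M)$ a \emph{linked pair} if $p$ divides $|X|$ and $\Aut_{C_G(M)}(X)$ is not $p$-free.

\begin{maintheorem}\label{thm:B}
If $G$ has no linked pair, then $\form(G)$ has only finitely many subformations.
\end{maintheorem}

This theorem contains the four positive results quoted above (Remark~\ref{rem:earlier}).

Using Burichenko's classification for the double cover of $S_5$, Lin also showed that the $S_n$-closed subformations of $\form(G_0)$ are one-generated \cite[Theorem~B]{Lin}. We prove this for all subformations and all groups.

\begin{maintheorem}\label{thm:C}
For every group $G$, each subformation of $\form(G)$ is one-generated and has only finitely many maximal subformations. In particular, $\form(G)$ has at most countably many subformations. If it has infinitely many subformations, or infinitely many $S_n$-closed subformations, then it has an infinite strictly descending chain of subformations of the same kind.
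\end{maintheorem}

The last theorem settles the question of the least order, left aside in \cite[Remark~5.2]{Lin}.

\begin{maintheorem}\label{thm:D}
The least order of a group $G$ such that $\form(G)$ has infinitely many $S_n$-closed subformations is $28800$. For arbitrary subformations the least order is $240$.
\end{maintheorem}

We do not obtain a necessary and sufficient condition for an individual formation $\form(G)$ to have finitely many subformations. The converse of Theorem~\ref{thm:B} is false (Remark~\ref{rem:converse}).

Several of our methods have earlier sources. The negative part of Theorem~\ref{thm:A} follows the plan of \cite{Lin}: formations are defined by the vanishing of natural maps and are separated by counting solutions of linear equations. We use norm maps where Lin uses central involutions. The ascending chain condition behind Theorem~\ref{thm:C} is proved by adapting the argument of Aichinger, Mayr and McKenzie \cite{AM,AMM} for varieties and clones. Our use of Ramsey theory is close to that of Evans \cite{Evans}. Theorem~\ref{thm:B} combines a reduction from \cite{BBH} with a finite length property of certain permutation modules. That property is an analogue of the cross-characteristic results in \cite{DG,Nagpal}, and the alternating sums in its proof are modelled on the ``cogs'' of \cite{BFKM,YBK}.

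Section~\ref{sec:prelim} collects preliminary facts, and Section~\ref{sec:words} proves Theorem~\ref{thm:C}. Sections~\ref{sec:modules} and~\ref{sec:B} are devoted to Theorem~\ref{thm:B}. In Sections~\ref{sec:maps} and~\ref{sec:A} we construct the descending chains and prove Theorem~\ref{thm:A}. Theorem~\ref{thm:D} is proved in Section~\ref{sec:D}.

\section{Preliminaries}\label{sec:prelim}

We write $F(H)$, $\Phi(H)$ and $H^\X$ for the Fitting subgroup, the Frattini subgroup and the residual of $H$ with respect to a formation $\X$. Epimorphisms map residuals onto residuals. A group is \emph{monolithic} if it has a unique minimal normal subgroup, its \emph{monolith}. The class of $p$-free groups is closed under normal subgroups, quotients, extensions and subdirect products.

Let $\var(G)$ be the class of quotients of subgroups of finite direct powers of $G$. A chief factor of a subgroup $D\leq G^n$ is $D$-isomorphic to a chief factor of one of its projections. Hence
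\begin{equation}\label{eq:bounds}
 |X|\leq|G|,\qquad |\Aut_H(X)|\leq|G|
\end{equation}
for every chief factor $X$ of a group $H\in\var(G)$. Also, $F(H)$ has class at most $|G|$, since the Sylow subgroups of $H$ are sections of direct powers of those of $G$.

The following facts are known; see \cite[Lemma~2.1]{Lin}, \cite[IV.1.14]{DH} and \cite[A.10.6]{DH}, respectively.

\begin{lemma}\label{lem:known}
\begin{enumerate}
\item The formation generated by a class consists of the quotients of subdirect products of its members. It is $S_n$-closed if the class is closed under subnormal subgroups.
\item If $U\leq H$ and $UF(H)=H$, then $U\in\form(H)$.
\item The group $F(H)/\Phi(H)=F(H/\Phi(H))$ is a direct product of abelian minimal normal subgroups of $H/\Phi(H)$, and it has a complement in $H/\Phi(H)$.
\end{enumerate}
\end{lemma}

Let $X$ be a non-abelian chief factor of $G$ and $C=C_G(X)$. Then $G/C$ is monolithic, with monolith $G$-isomorphic to $X$. We identify non-abelian chief factors having the same centralizer. If neither of two normal subgroups lies in $C$, then their commutator, and hence their intersection, does not lie in $C$. So $N_X$ exists, it is perfect, and $N_X/(N_X\cap C)\simeq X$.

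\begin{lemma}\label{lem:pairs}
\begin{enumerate}
\item Let $K\unlhd G$. If $K\nleq C_G(X)$, then $N_X\leq K$. Otherwise $X$ is a chief factor of $G/K$ and $N_X(G/K)=N_XK/K$.
\item Let $H\in\form(G)$, let $X$ be a non-abelian chief factor of $H$, and let $M$ be a chief factor of $H$ below $N_X(H)$. Then there are a group $D$ with epimorphisms onto $H$ and $G$, and chief factors $X_0,M_0$ of $G$ which are $D$-isomorphic to $X,M$, with $M_0$ below $N_{X_0}(G)$. In particular, $\Aut_H(X)\simeq\Aut_G(X_0)$, and $(X_0,M_0)$ is linked if $(X,M)$ is.
\item Tame groups have no linked pairs. Direct products and subnormal subgroups of tame groups are tame.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the minimality in the definition of $N_X$, applied in $G$ and in $G/K$.

For (ii), write $H$ as a quotient of a subdirect subgroup $D\leq G^n$. By (i), $M$ is $D$-isomorphic to a chief factor below $N_X(D)$, and every non-trivial projection of $N_X(D)$ is $N_{X_0}(G)$ for a factor $X_0$ which is $D$-isomorphic to $X$. By the Jordan--H\"older theorem, $M$ occurs in one of these projections.

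For (iii), note that $\Aut_{C_G(M)}(X)$ is normal in $\Aut_G(X)$. The claim on direct products is clear. If $U\unlhd G$, then a non-abelian chief factor $Y$ of $U$ is $U$-isomorphic to a section of a chief factor $X$ of $G$, and $\Aut_U(Y)$ is a quotient of $\Aut_U(X)\unlhd\Aut_G(X)$.
\end{proof}

\begin{lemma}\label{lem:socle}
If $H\in\form(G)$ has monolith $M$, then $H/M\in\form(G/\Soc(G))$.
\end{lemma}

\begin{proof}
Let $H$ be a quotient of a subdirect subgroup $D\leq G^n$, and put $R=D\cap\Soc(G)^n$. Then $D/R\in\form(G/\Soc(G))$. Every projection of $R$ is a direct product of minimal normal subgroups of $G$, so the maximal $D$-invariant subgroups of $R$ intersect trivially. Hence $R$ is a product of minimal normal subgroups of $D$, and its image in $H$ lies in $M$.
\end{proof}

\section{Residuals of free groups and the proof of Theorem C}\label{sec:words}

Fix $G$, and let $F_n$ be the free group on $x_1,\ldots,x_n$. For a formation $\X\subseteq\form(G)$, let $F_n^\X$ consist of the words which vanish on every generating $n$-tuple of every group in $\X$. This subgroup contains the laws of $G$ in $n$ variables, so $F_n/F_n^\X$ is finite and belongs to $\X$. Thus a group with a generating $n$-tuple $h$ lies in $\X$ if and only if all words of $F_n^\X$ vanish at $h$.

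We regard $n$-tuples as functions on $[n]=\{1,\ldots,n\}$. For $w\in F_n$ and a surjection $\sigma:[n]\to[m]$, put $w^\sigma=w(x_{\sigma(1)},\ldots,x_{\sigma(n)})$. Then $w^\sigma(c)=w(c\circ\sigma)$, and so
\begin{equation}\label{eq:minor}
 w\in F_n^\X\quad\Longrightarrow\quad w^\sigma\in F_m^\X.
\end{equation}
The surjection $\sigma$ is \emph{rigid} if $\min\sigma^{-1}(1)<\cdots<\min\sigma^{-1}(m)$. We use a consequence of Higman's lemma \cite[Lemmas~3.2 and~3.4]{AMM} and the Graham--Rothschild theorem \cite{GR}.

\begin{lemma}\label{lem:comb}
\begin{enumerate}
\item For every infinite sequence $a_1,a_2,\ldots$ of non-empty tuples over a finite set, there are $i<j$ and a rigid surjection $\sigma$ with $a_j=a_i\circ\sigma$.
\item For all $k\leq m$ and $r$ there is $n$ with the following property. If the rigid surjections $[n]\to[k]$ are coloured with $r$ colours, then for some rigid $\sigma:[n]\to[m]$ all maps $\tau\circ\sigma$, with $\tau:[m]\to[k]$ rigid, have the same colour.
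\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:acc}
The subformations of $\form(G)$ satisfy the ascending chain condition.
\end{proposition}

\begin{proof}
Order $G$ linearly and $G^n$ lexicographically. For $a\in G^n$, put
\[
 S_\X(a)=\{w(a):w\in F_n^\X,\ w(c)=1\text{ for all }c<a\}.
\]
The image of $F_n^\X$ in the group of functions $G^n\to G$ has order $\prod_a|S_\X(a)|$. Hence $\X\subsetneq\Y$ implies $S_\Y(a)\subsetneq S_\X(a)$ for some $n$ and some $a\in G^n$. If $\sigma$ is rigid, then $c\mapsto c\circ\sigma$ is strictly increasing, so \eqref{eq:minor} gives $S_\X(a\circ\sigma)\subseteq S_\X(a)$.

Suppose that $\X_1\subsetneq\X_2\subsetneq\cdots$, and choose tuples $a_i$ and elements $g_i\in S_{\X_i}(a_i)\setminus S_{\X_{i+1}}(a_i)$. Apply Lemma~\ref{lem:comb}(i) to a subsequence on which $g_i$ is constant. We obtain $i<j$ with
\[
 g_i=g_j\in S_{\X_j}(a_j)\subseteq S_{\X_j}(a_i)\subseteq S_{\X_{i+1}}(a_i),
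\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:max}
A set of proper subformations of $\form(G)$ is finite if any two distinct members together generate $\form(G)$.
\end{proposition}

\begin{proof}
Fix a generating $d$-tuple $g$ of $G$. For a tuple $c$ over $G$, let $\red(c)$ list the distinct entries of $c$ in order of first occurrence. A \emph{pattern} is a $G$-valued function $\varphi(a,e)$, where $a\in G^d$ and $e$ is a non-empty tuple of distinct elements of $G$, such that $\varphi(g,(1))\neq1$. There are finitely many patterns. We claim that every proper subformation $\X$ has a pattern $\varphi$ such that, for every $m\geq1$, some $w\in F_{d+m}^\X$ satisfies
\begin{equation}\label{eq:pattern}
 w(a,c)=\varphi(a,\red(c))\qquad(a\in G^d,\ c\in G^m).
\end{equation}

Let $m\geq|G|$, and let $n$ be large. Since $G\notin\X$, there is $v\in F_{d+n}^\X$ with $v(g,1,\ldots,1)\neq1$. Colour a rigid surjection $\tau:[n]\to[k]$ by the function $(a,e)\mapsto v(a,e\circ\tau)$ on $G^d\times G^k$. Applying Lemma~\ref{lem:comb}(ii) successively for $k=1,\ldots,|G|$, we find a rigid $\sigma:[n]\to[m]$ such that $v(a,c\circ\sigma)$ depends only on $a$ and $\red(c)$. By \eqref{eq:minor}, this gives \eqref{eq:pattern} for some pattern. One pattern serves for infinitely many $m$. It then serves for all $m$, because $\red(c\circ\sigma)=\red(c)$ for rigid $\sigma$. This proves the claim.

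Suppose that two members $\X_1,\X_2$ of our set share a pattern. By Lemma~\ref{lem:known}(i), there is an epimorphism $f:D\to G$, where $D$ is subdirect in $H_1\times H_2$ and $H_i\in\X_i$. Let $h$ consist of preimages of the entries of $g$, followed by the $m$ elements of $\ker f$. Then $h$ generates $D$. The words given by \eqref{eq:pattern} for $\X_1$ and $\X_2$ differ by a law of $G$, so either of them, say $w$, lies in $F_{d+m}^{\X_1}\cap F_{d+m}^{\X_2}$. Hence $w(h)=1$. Applying $f$, we get $\varphi(g,(1))=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Proposition~\ref{prop:acc}, every subformation is generated by finitely many groups, and hence by their direct product. So there are at most countably many subformations, and Proposition~\ref{prop:max} shows that each has finitely many maximal subformations.

Every proper subformation lies in a maximal one. Thus, if there are infinitely many subformations, then some maximal subformation again has infinitely many, and repetition gives a descending chain. Joins of $S_n$-closed formations are $S_n$-closed by Lemma~\ref{lem:known}(i). The same argument therefore applies to the $S_n$-closed subformations, starting from their join.
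\end{proof}

\section{The category $\HH$ and the modules $\Pi_K$}\label{sec:modules}

In this section we fix a group $G$, a prime $p$, a formation $\E\subseteq\var(G)$ and a group $B\in\E$. For a group $H$ equipped with an epimorphism onto $B$, let $H^\circ$ be the kernel and put $P(H)=O_p(H^\circ)$. The objects of the category $\HH=\HH(p,B)$ are the groups $H\in\var(G)$, so equipped, for which
\[
 P(H)\leq\Phi(H),\qquad H^\circ/P(H)\text{ is $p$-free},\qquad H/P(H)\in\E.
\]
Its morphisms are the epimorphisms commuting with the maps onto $B$. If $H\in\HH$ and $N\leq H^\circ$ is normal in $H$, then $P(H/N)=P(H)N/N$ and $H/N\in\HH$.

\begin{lemma}\label{lem:amalgam}
Let $J$ be a subdirect product of $H_1,\ldots,H_n\in\HH$ whose projections all induce the same map onto $B$. Then $J$ has a subgroup $T\in\HH$ on which all the projections are morphisms.
\end{lemma}

\begin{proof}
Put $P=J\cap\prod_jP(H_j)$. Then $J/P\in\E$. The group $J^\circ/P$ is subdirect in $\prod_jH_j^\circ/P(H_j)$, so it is $p$-free. Let $T\leq J$ be minimal with $TP=J$. Then $P(T)=T\cap P\leq\Phi(T)$ and $T\in\HH$. The projections of $T$ are surjective because $P(H_j)\leq\Phi(H_j)$.
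\end{proof}

An \emph{$\HH$-module} is a contravariant functor $E$ from $\HH$ to finite-dimensional $\FF_p$-spaces; we write $f^*=E(f)$. It is \emph{negligible} if for every $T\in\HH$ there is a morphism $f:T'\to T$ with $f^*=0$. By finite dimensionality, it suffices that each element of each $E(T)$ be annihilated by some $f^*$. Submodules, quotients and extensions of negligible modules are negligible. Let $\ell(E)$ be the supremum of the numbers of non-negligible factors in finite chains of submodules of $E$. For $E'\leq E$ we have
\[
 \max\{\ell(E'),\ell(E/E')\}\leq\ell(E)\leq\ell(E')+\ell(E/E').
\]

For $K\in\HH$, let $\Pi_K(T)$ be the space with basis $\Mor(T,K)$. This defines an $\HH$-module $\Pi_K$, and a morphism $\pi:S\to K$ induces $\pi_*:\Pi_S\to\Pi_K$. Put
\[
 Z_K=\ker\Bigl(\Pi_K\longrightarrow\bigoplus_N\Pi_{K/N}\Bigr),
\]
where $N$ runs over the minimal normal subgroups of $K$ contained in $K^\circ$.

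\begin{lemma}\label{lem:lift}
Let $\pi:S\to K$ be a morphism of $\HH$ with $P(K)=1$. Let $L_1,\ldots,L_s\leq S^\circ$ be normal subgroups of $S$ with $\pi(L_i)\neq1$. For every $T\in\HH$ and $z\in Z_K(T)$, there are a morphism $f:T'\to T$ and an element $\tilde z\in\Pi_S(T')$ such that $\pi_*\tilde z=f^*z$ and $\tilde z$ has image zero in every $\Pi_{S/L_i}(T')$.
\end{lemma}

\begin{proof}
\emph{(1) A reduction.}
Choose minimal normal subgroups $N_i\leq\pi(L_i)$ of $K$. If $N_i=N_j$ is non-abelian and $i\ne j$, then $\pi(L_i\cap L_j)\geq[N_i,N_j]=N_i$, and we may replace the two subgroups $L_i,L_j$ by their intersection. So we assume that $N_1,\ldots,N_t$ are non-abelian and distinct, and that the other $N_i$ are abelian. The latter are $p'$-groups, since $K^\circ$ is $p$-free.

Let $N_0$ be the product of the abelian $N_i$, and fix a transversal of $N_0\times N_1\times\cdots\times N_t$ in $K$. Every element of $K$ is uniquely $rn_0n_1\cdots n_t$, with $r$ in the transversal and $n_i\in N_i$. For $1\leq i\leq t$, call $n_i$ its $i$-th component. This component is unchanged by right multiplication by $N_j$ for $j\neq i$.

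\emph{(2) The element $z$ is a combination of alternating sums.}
Let $Y$ be the disjoint union of copies $Y_0,Y_1,\ldots,Y_s,Y_\infty$ of the sets $T,N_1,\ldots,N_s,\ker\pi$. We regard $\varphi\in\Mor(T,K)$ as an element of the group $K^Y$ which is trivial outside $Y_0$. Thus $z$ lies in the $\FF_p$-space with basis $\{[u]:u\in K^Y\}$.

For $u\in K^Y$ and $1\leq i\leq s$, let $A_i(u)$ be the set of all $a\in N_i^Y$ which are the identity map on $Y_i$ and are trivial outside $Y_0\cup Y_i$. When $i\leq t$, we require in addition that $u(y)a(y)$ have trivial $i$-th component for all $y\in Y_0$. Then $|A_i(u)|$ is $1$ for $i\leq t$ and is a power of $|N_i|$ for $i>t$. So we can define linear operators by
\[
 R_i[u]=|A_i(u)|^{-1}\sum_{a\in A_i(u)}[ua].
\]
For $\varphi\in\Mor(T,K)$, the element $R_i[\varphi]$ depends only on $\varphi$ modulo $N_i$. Hence $R_iz=0$, and $z=(1-R_s)\cdots(1-R_1)z$. Moreover, $A_i(ua)=A_i(u)$ if $a\in N_j^Y$ and $j\neq i$. Therefore $z$ is a linear combination of sums
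\begin{equation}\label{eq:cube}
 \sum_{e\in\{0,1\}^s}(-1)^{e_1+\cdots+e_s}[\varphi a_1^{e_1}\cdots a_s^{e_s}],
 \qquad\varphi\in\Mor(T,K),\quad a_i\in A_i(\varphi).
\end{equation}
The values of each map $\varphi a_1^{e_1}\cdots a_s^{e_s}$ generate $K$. Indeed, they include $N_i$ whenever $e_i=1$, and the map agrees with $\varphi$ modulo the product of these $N_i$.

\emph{(3) Lifting the sums.}
In \eqref{eq:cube}, lift $\varphi$ to $\tilde\varphi\in S^Y$ and $a_i$ to $\tilde a_i\in L_i^Y$, in such a way that on $Y_\infty$ the map $\tilde\varphi$ is the identity and $\tilde a_i$ is trivial. The values of each $\tilde\varphi\tilde a_1^{e_1}\cdots\tilde a_s^{e_s}$ include $\ker\pi$, and so they generate $S$. The lifted alternating sum vanishes modulo each $L_i$, since its terms then cancel in pairs. Let $\tilde z$ be the resulting linear combination of lifted sums.

Its terms are epimorphisms from the free group on $Y$ onto $S$. This free group also maps onto $T$, identically on $Y_0$ and trivially elsewhere. All these epimorphisms induce the same map onto $B$. Apply Lemma~\ref{lem:amalgam} to their joint image to obtain $T'$ and $f$. The required equalities between formal sums of homomorphisms hold on the joint image, and hence on $T'$.
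\end{proof}

\begin{proposition}\label{prop:length}
For every $K\in\HH$, one has $\ell(\Pi_K)<\infty$.
\end{proposition}

\begin{proof}
We use induction on $|K|$. Any subgroup $A$ of $\Mor(K,K)$ acts freely on each $\Mor(T,K)$. Hence $\Pi_K$ has a finite filtration with factors $E=D\otimes_{\FF_pA}\Pi_K$, where $D$ is a simple right $\FF_pA$-module. It suffices to prove that $\ell(E)<\infty$ for a suitable $A$.

\emph{(1) The case $P(K)\neq1$.}
Let $N\leq P(K)$ be minimal normal in $K$, and let $A$ consist of the automorphisms trivial on $K/N$. Since $N\leq\Phi(K)$, the group $A$ acts freely on the $|N|^d$ lifts of a generating $d$-tuple of $K/N$. So $A$ is a $p$-group, $D$ is trivial, and the $A$-orbits on $\Mor(T,K)$ form a basis of $E(T)$.

Suppose that $\pi,\pi'\in\Mor(T,K)$ agree modulo $N$. Their joint image $J\leq K\times K$ is a quotient of $T$ and belongs to $\HH$. If their kernels differ, then $J$ contains $1\times N$, and so $J=\{(x,y):xN=yN\}$. But then $1\times N\leq P(J)\leq\Phi(J)$ is complemented by the diagonal, which is impossible. Thus $\pi'\in A\pi$. Consequently, $E$ embeds in $\Pi_{K/N}$, and induction applies.

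\emph{(2) The case $P(K)=1$.}
Take $A=\Mor(K,K)$. By induction, $\ell(\Pi_K/Z_K)<\infty$. Let $U$ be a non-zero submodule of $E$. A non-zero element of some $U(S)$ can be written as
\[
 v=\sum_{i=0}^sd_i\otimes\pi_i,\qquad d_0\neq0,
\]
where the $\pi_i\in\Mor(S,K)$ have distinct kernels $L_i$. These kernels have equal orders, so $\pi_0(L_i)\neq1$ for $i\geq1$.

Let $z\in Z_K(T)$, and take $f$ and $\tilde z=\sum_\psi c_\psi\psi$ from Lemma~\ref{lem:lift}, with $\pi=\pi_0$. Then $U(T')$ contains
\[
 \sum_\psi c_\psi\psi^*v=\sum_{i=0}^sd_i\otimes(\pi_i)_*\tilde z=d_0\otimes f^*z.
\]
Since $D$ is simple, $x\mapsto d_0\otimes x$ maps $\Pi_K$ onto $E$. We have just shown that the image of $Z_K$ in $E/U$ is negligible. Hence $\ell(E/U)\leq\ell(\Pi_K/Z_K)$ for every $U\neq0$, and so $\ell(E)\leq1+\ell(\Pi_K/Z_K)$.
\end{proof}

\begin{proposition}\label{prop:chain}
Let $\X_1\supseteq\X_2\supseteq\cdots$ be formations having the same intersection with $\E$. For all but finitely many $j$, the formations $\X_j$ and $\X_{j+1}$ contain the same objects of $\HH$.
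\end{proposition}

\begin{proof}
Let $K_1,\ldots,K_r$ represent, in order of non-decreasing size, the objects $K\in\HH$ with $|K|\leq|B||G|$ and $P(K)\neq1$. Choose a minimal normal subgroup $M_i\leq P(K_i)$ of $K_i$. For $T\in\HH$, put
\[
 T_1=P(T),\qquad T_{i+1}=T_i\cap\bigcap_{\pi\in\Mor(T,K_i)}\ker\pi.
\]
A morphism $S\to T$ maps $S_i$ into $T_i$. Every $\pi\in\Mor(T,K_i)$ maps $T_i$ into $M_i$, because either $P(K_i/M_i)=1$ or $K_i/M_i$ occurs earlier in the list. Thus $T_i/T_{i+1}$ embeds in the elementary abelian group $M_i^{\Mor(T,K_i)}$.

\emph{(1) Every $H\in\HH$ is a quotient of some $T\in\HH$ with $T_{r+1}=1$.}
Take an epimorphism $D\to H$, where $D\leq G^n$ and no proper subgroup of $D$ maps onto $H$. The preimage $R$ of $P(H)$ lies in $\Phi(D)$, so $R=R_p\times R_{p'}$ with $R_p=O_p(R)$ and $R_{p'}=O_{p'}(R)$. The group $T=D/R_{p'}$ maps onto $H$ and belongs to $\HH$, with $P(T)=R/R_{p'}$.

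Let $D_j$ be the intersection of $D^\circ$ with the kernel of the $j$-th projection. Then $D/D_jR_{p'}$ is an object of $\HH$ of order at most $|B||G|$. A non-identity element of $R_p$ lies outside some $D_j$. Being a $p$-element, it also lies outside $D_jR_{p'}$, and this quotient is then one of the $K_i$. Hence $T_{r+1}=1$.

\emph{(2) Submodules attached to a formation.}
Let $M_i^*$ be the dual space of $M_i$, and let $E_i=M_i^*\otimes_{\FF_p}\Pi_{K_i}$. By Proposition~\ref{prop:length}, $\ell(E_i)<\infty$. Pair $E_i(T)$ with $T_i$ by $\langle\chi\otimes\pi,x\rangle=\chi(\pi(x))$. Every linear form on $T_i/T_{i+1}$ arises from an element of $E_i(T)$, and $\langle f^*v,x\rangle=\langle v,f(x)\rangle$ for every morphism $f$. For a formation $\X$, let $U_i^\X(T)$ be the annihilator of $T^\X\cap T_i$. Then $U_i^\X$ is a submodule of $E_i$ which increases with $\X$.

For all but finitely many $j$, the formations $\Y=\X_j$ and $\X=\X_{j+1}$ therefore have the property that every $U_i^\Y/U_i^\X$ is negligible. Fix such a pair.

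\emph{(3) For $1\leq i\leq r+1$ and all $T\in\HH$, one has $T^\X=T^\Y(T^\X\cap T_i)$.}
Note that $T^\Y\leq T^\X$. The two residuals of $T/T_1\in\E$ coincide, which gives the case $i=1$. Assume the assertion for $i$, and choose $f:S\to T$ with $f^*U_i^\Y(T)\subseteq U_i^\X(S)$. Then $U_i^\Y(T)$ annihilates $f(S^\X\cap S_i)$, so
\[
 f(S^\X\cap S_i)\leq(T^\Y\cap T_i)T_{i+1}.
\]
Hence $T^\X=f(S^\Y)f(S^\X\cap S_i)\leq T^\Y T_{i+1}$, which is the assertion for $i+1$.

In particular, $T^\X=T^\Y$ whenever $T_{r+1}=1$. By (1), $H^\X=H^\Y$ for every $H\in\HH$.
\end{proof}

\section{Groups without linked pairs and the proof of Theorem B}\label{sec:B}

The first lemma is the Oates--Powell type reduction used in \cite{BBH}. We include a proof.

\begin{lemma}\label{lem:fitting}
Let $H\in\var(G)$ and $|F(H)/\Phi(H)|>|G|^{|G|}$. Then $H$ belongs to the formation generated by its proper subgroups which supplement $F(H)$.
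\end{lemma}

\begin{proof}
Write $\Phi=\Phi(H)$. By Lemma~\ref{lem:known}(iii), $F(H)/\Phi$ is a direct product of minimal normal subgroups $N_1/\Phi,\ldots,N_r/\Phi$ of $H/\Phi$ and has a complement $U/\Phi$. By \eqref{eq:bounds}, $r>|G|$. For $I\subseteq[r]$, define
\[
 \Gamma_\varnothing=U,\qquad\Gamma_{\{i\}}=N_i,\qquad
 \Gamma_I=\gamma_{|I|}(F(H))\leq\Phi\quad(|I|\geq2),
\]
where $\gamma_j$ denotes the $j$-th term of the lower central series. Then $[\Gamma_I,\Gamma_J]\leq\Gamma_{I\cup J}$ and $\Gamma_{[r]}=1$.

In the direct power of $H$ indexed by the subsets $J\subseteq[r]$, let $g^{(I)}$ have coordinate $g$ when $J\supseteq I$ and coordinate $1$ otherwise. Then $[g^{(I)},h^{(J)}]=[g,h]^{(I\cup J)}$. So, with the subsets listed in a fixed order of non-decreasing size, the products $\prod_Ig_I^{(I)}$ with $g_I\in\Gamma_I$ form a subgroup $D$. Its $J$-th projection is $H_J=U\prod_{i\in J}N_i$.

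If such a product has trivial coordinates for all $J\neq[r]$, then induction on $|I|$ shows that every $g_I$ is trivial. Thus $D$ is a subdirect product of the proper supplements $H_J$ with $J\neq[r]$, and it maps onto $H_{[r]}=H$.
\end{proof}

\begin{lemma}\label{lem:base}
Let $H$ be a monolithic group without linked pairs, whose monolith $M$ is a $p$-subgroup of $\Phi=\Phi(H)$. Put $V=F(H)/\Phi$. Then $\Phi$ is a $p$-group, and $H$ has a normal subgroup $R\geq\Phi$ such that $R/\Phi$ is $p$-free and
\[
 |H:R|\leq|V|\,|\Aut(V)|\,|\Aut_H(M)|.
\]
\end{lemma}

\begin{proof}
Since $O_{p'}(H)=1$, the group $F(H)$ is a $p$-group. Let $U/\Phi$ be a complement to $V$, and put $R=C_U(V)\cap C_H(M)$. Then $R$ is normal in $H=UF(H)$, its index satisfies the stated bound, and $R\cap F(H)=\Phi$.

Let $X=N/\Phi$ be a minimal normal subgroup of $H/\Phi$ contained in $R/\Phi$. It is non-abelian, since it meets $V=F(H/\Phi)$ trivially. If $p\nmid|X|$, then the Schur--Zassenhaus theorem and the Frattini argument give a complement $N_0$ to $\Phi$ in $N$ with $H=N_H(N_0)\Phi$. Then $N_0\unlhd H$, contrary to $O_{p'}(H)=1$. So $p$ divides $|X|$. Also $M\leq N_X$, as $H$ is monolithic. Since $(X,M)$ is not linked, $\Aut_{C_H(M)}(X)$ is $p$-free, and so is its normal subgroup $\Aut_R(X)$.

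The common centralizer in $R/\Phi$ of all these $X$ is normal in $H/\Phi$ and contains none of them. Hence it is trivial. Thus $R/\Phi$ is a subdirect product of the groups $\Aut_R(X)$ and is $p$-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We use induction on $|G|$ and may assume that $G\neq1$. By Lemma~\ref{lem:pairs}(ii), no group in $\form(G)$ has a linked pair. In particular, $\E=\form(G/\Soc(G))$ has finitely many subformations. If the theorem fails for $G$, then Theorem~\ref{thm:C} gives a chain $\X_1\supsetneq\X_2\supsetneq\cdots$ in $\form(G)$. We may assume that $\X_j\cap\E$ is independent of $j$.

Let $H_j$ have least order in $\X_j\setminus\X_{j+1}$. These groups are monolithic and pairwise non-isomorphic. If $\Phi(H_j)=1$, then the monolith of $H_j$ contains its centralizer, so $|H_j|\leq|G|^2$ by \eqref{eq:bounds}. Hence $\Phi(H_j)\neq1$ for all large $j$. For these $j$, Lemma~\ref{lem:socle} gives $H_j/\Phi(H_j)\in\E$.

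By Lemma~\ref{lem:known}(ii) and minimality, every proper supplement to $F(H_j)$ lies in $\X_{j+1}$. So Lemma~\ref{lem:fitting} bounds $|F(H_j)/\Phi(H_j)|$. Lemma~\ref{lem:base} now makes $H_j$ an object of $\HH(p_j,B_j)$, where $p_j$ divides $|G|$ and $B_j=H_j/R_j$ has order bounded in terms of $|G|$. Thus infinitely many $H_j$ are objects of a single category $\HH(p,B)$. This contradicts Proposition~\ref{prop:chain}.
\end{proof}

\begin{remark}\label{rem:earlier}
Soluble groups and extensions of soluble groups by simple groups are tame. If $G$ has socle length at most $2$, then each non-abelian chief factor satisfies $N_X\simeq X$ or $\Aut_G(X)\simeq X$, so $G$ has no linked pair. Finally, if $(X,M)$ is linked, then the perfect group $N_X$ centralizes $M$. Hence $M$ is a Frattini chief factor below the soluble residual. So Theorem~\ref{thm:B} implies the positive results listed in the introduction.
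\end{remark}

\begin{remark}\label{rem:converse}
The group $(\SL_2(5)\circ\SL_2(5))\rtimes C_2$ of \cite[Proposition~A.2]{Lin} generates a formation with only four subformations. Like Burichenko's counterexample, it has a linked pair with $\Aut_G(X)\simeq S_5$ and $|M|=2$. Thus the types of the linked pairs do not decide finiteness for an individual group.
\end{remark}

\section{Norm maps and the formations $\C_k$}\label{sec:maps}

In this section and the next, $A$ is a group with a non-abelian monolith $X$, and $p$ is a prime dividing $|X|$ such that $A$ is not $p$-free. Let $U=\FF_pA$ be the right regular module, and put
\[
 W=U\rtimes A=C_p\wr A,\qquad\F=\sform(W).
\]

\begin{lemma}\label{lem:L}
There is a $p$-free characteristic subgroup $L\geq X$ of $A$ such that $A/L$ has a minimal normal $p$-subgroup and no proper normal subgroup of $A$ supplements $L$.
\end{lemma}

\begin{proof}
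Let $L$ be the largest $p$-free normal subgroup contained in all maximal normal subgroups of $A$. Since $A$ is not simple, $X\leq L$. It remains to find the $p$-subgroup. Choose $K\unlhd A$ minimal subject to not being $p$-free. The product $K_0$ of the normal subgroups of $A$ properly contained in $K$ is $p$-free, and $K/K_0$ is a chief factor of $p$-power order. If $A_0$ is maximal normal in $A$, then $K/(K\cap A_0)$ is trivial or a chief factor, so $K_0\leq A_0$. Hence $K\cap L=K_0$, and $KL/L$ is as required.
\end{proof}

Put $\widehat L=\sum_{l\in L}l$, a central element of $\FF_pA$. The formula $\nu(lu)=u\widehat L$, for $l\in L$ and $u\in U$, defines a homomorphism $\nu:LU\to U$.

For $H\in\F$, let $\mathcal C(H)$ be the set of all $C\unlhd H$ with $H/C\simeq A$. For such a subgroup $C$, let $L_C/C$ correspond to $L$. Let $N_C$ be the smallest normal subgroup of $H$ not contained in $C$, and put $R_C=N_C\cap C$.

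\begin{lemma}\label{lem:norm}
Let $H\in\F$. The subgroups $R_C$ generate an elementary abelian $p$-group. For each $C\in\mathcal C(H)$ there is a unique homomorphism $\nu_C:L_C\to R_C$ such that
\begin{equation}\label{eq:norm}
 \nu_C(u)=\prod_{l}\prod_{s}[u,s]^l\qquad(u\in C),
\end{equation}
where $s$ runs over any transversal of $R_C$ in $N_C$ and $l$ over any transversal of $N_CC$ in $L_C$.
\end{lemma}

\begin{proof}
Since $L$ is $p$-free, $L_C=C\,O^p(L_C)$. So a homomorphism from $L_C$ to a $p$-group is determined by its restriction to $C$ and has the same image as this restriction.

First let $H$ be a subdirect product of subnormal subgroups $W_1,\ldots,W_n$ of $W$, with projections $\pi_i$. Call $i$ \emph{active} for $C$ if $\pi_i(N_C)\neq1$. For active $i$ we have $\ker\pi_i\leq C$, so $W_i/\pi_i(C)\simeq A$. As $O_p(A)=1$, comparison of orders gives $\pi_i(C)=W_i\cap U$ and $W_iU=W$. Thus $\pi_i$ induces an isomorphism $H/C\to W/U$. In particular, $R_C\leq U^n$.

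For $g\in L_C$, let $\nu_C(g)\in U^n$ have coordinate $\nu(\pi_i(g))$ at every active $i$, and trivial coordinates elsewhere. This is a homomorphism. Since $p$ divides $|X|$, we have $\sum_{s\in X}(s-1)=\sum_{s\in X}s$ in $\FF_pA$. So the right-hand side of \eqref{eq:norm} has coordinate $\pi_i(u)\widehat L$ at every active $i$, and its other coordinates are trivial. This proves \eqref{eq:norm}, and hence $\nu_C(L_C)=\nu_C(C)\leq R_C$.

An arbitrary group in $\F$ is a quotient $H/K$ of such a subdirect product. If $K\leq C$, then \eqref{eq:norm} gives $\nu_C(K)\leq K$. By Lemma~\ref{lem:pairs}(i), $\nu_C$ induces the required map for $C/K$.
\end{proof}

For $h=(h_1,\ldots,h_k)\in H^k$ and $C\in\mathcal C(H)$, put
\[
 t_C(h)=\{w\in F_k:w(h)\in L_C\}.
\]
A normal subgroup $t$ of $F_k$ is called \emph{admissible} if it contains $x_1$ and has index $|A:L|$. For admissible $t$, define
\[
 \mu_t^H(h)=\prod_{C\in\mathcal C(H),\ t_C(h)=t}\nu_C(h_1).
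\]

\begin{lemma}\label{lem:natural}
Let $H\in\F$, and let $t\leq F_k$ be admissible.
\begin{enumerate}
\item If $f:H\to J$ is an epimorphism, then $f(\mu_t^H(h))=\mu_t^J(f(h))$ for all $h\in H^k$.
\item If $J\unlhd H$, then $\mu_t^J(h)=\mu_t^H(h)$ for all $h\in J^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The members of $\mathcal C(H)$ containing $\ker f$ correspond to those of $\mathcal C(J)$. For them $t_{f(C)}(f(h))=t_C(h)$, and $f\circ\nu_C=\nu_{f(C)}\circ f$ by \eqref{eq:norm}. For every other $C$ we have $R_C\leq N_C\leq\ker f$.

(ii) We first show that $C\mapsto C\cap J$ is a bijection from $\{C\in\mathcal C(H):JC=H\}$ onto $\mathcal C(J)$. It is injective, because $C/(C\cap J)$ is the centralizer of $J/(C\cap J)$ in $H/(C\cap J)$. Let $C_1\in\mathcal C(J)$. The monolith of $J/C_1$ is $J$-isomorphic to a section of a non-abelian chief factor $Y$ of $H$. Put $C=C_H(Y)$, so that $C\cap J\leq C_1$. Every non-abelian chief factor of a subgroup $W_i\leq W$ is centralized by $W_i\cap U$. Lemma~\ref{lem:pairs}(ii), applied to the product of the subnormal subgroups of $W$, therefore gives
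\[
 |A|\geq|H:C|\geq|J:C\cap J|\geq|J:C_1|=|A|.
\]
Thus $JC=H$ and $C\cap J=C_1$, which proves surjectivity.

For corresponding $C$ and $C_1$, we have $L_{C_1}=L_C\cap J$ and $N_{C_1}\leq N_C$. The transversals in \eqref{eq:norm} for $C_1$ also serve for $C$. Hence $\nu_{C_1}$ is the restriction of $\nu_C$, and $t_{C_1}(h)=t_C(h)$. Finally, if $t_C(h)=t$, then $h$ generates $H$ modulo $L_C$, so $JC=H$ by Lemma~\ref{lem:L}. Thus the two products have the same factors.
\end{proof}

\begin{proposition}\label{prop:Ck}
The classes
\[
 \C_k=\{H\in\F:\mu_t^H\equiv1\text{ for all }j\leq k\text{ and all admissible }t\leq F_j\}
\]
are $S_n$-closed formations, and $\C_1\supseteq\C_2\supseteq\cdots$.
\end{proposition}

\begin{proof}
Each class contains the trivial group. Lemma~\ref{lem:natural}(i) gives closure under quotients and, when applied to the projections, under subdirect products. Lemma~\ref{lem:natural}(ii) gives closure under normal subgroups, and hence under subnormal subgroups.
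\end{proof}

\section{The groups $H_d$ and the proof of Theorem A}\label{sec:A}

Let $V$ be a minimal normal $p$-subgroup of $\overline A=A/L$. For $d\geq1$, put $\Lambda=\FF_p^d$ and $\Gamma=V^{d+1}\rtimes\overline A$, where $\overline A$ acts by conjugation on each factor. Every $\lambda\in\Lambda$ defines an epimorphism
\[
 \rho_\lambda:\Gamma\to\overline A,\qquad
 ((v_0,\ldots,v_d),a)\longmapsto v_0v_1^{\lambda_1}\cdots v_d^{\lambda_d}a.
\]
Their kernels are pairwise distinct, as one sees by intersecting them with $V^{d+1}$.

Let $\varepsilon:W\to\FF_p$ be the homomorphism which is the augmentation on $U$ and is trivial on $A$. Write $\overline w$ for the image of $w\in W$ in $\overline A$. Let $D_d$ be the group of all $(w_\lambda)\in W^\Lambda$ such that $\varepsilon(w_\lambda)$ is independent of $\lambda$ and, for some $\gamma\in\Gamma$, one has $\overline w_\lambda=\rho_\lambda(\gamma)$ for all $\lambda$. For $g\in D_d$, denote the common value of $\varepsilon$ on its coordinates by $\varepsilon(g)$. Since $w\mapsto(\overline w,\varepsilon(w))$ maps $W$ onto $\overline A\times\FF_p$, every $\gamma$ occurs, and $D_d$ is subdirect in $W^\Lambda$.

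The submodule $Z=U\widehat L$ lies in $\ker\varepsilon$, because $p$ divides $|L|$. Hence $Z^\Lambda\leq D_d$. The formula $\eta(u\widehat L)=\varepsilon(u)$ defines a non-zero $A$-invariant linear form on $Z$. Put
\[
 K_d=\Bigl\{(z_\lambda)\in Z^\Lambda:\sum_\lambda\eta(z_\lambda)=0\Bigr\},
 \qquad H_d=D_d/K_d\in\form(W).
\]

\begin{lemma}\label{lem:witness}
If $d>k\dim V$, then $H_d\in\C_k$. For every $d$, there is $m$ with $H_d\notin\C_m$.
\end{lemma}

\begin{proof}
Let $C_\lambda$ be the preimage of $U$ under the $\lambda$-th projection of $D_d$. The subgroups $L_{C_\lambda}$ are pairwise distinct, since the kernels of the $\rho_\lambda$ are. By the proof of Lemma~\ref{lem:norm}, a coordinate $\lambda$ can be active for $C$ only if $C=C_\lambda$. Hence $\mathcal C(D_d)=\{C_\lambda:\lambda\in\Lambda\}$, and $\nu_{C_\lambda}(g)$ has coordinate $\nu(g_\lambda)$ at $\lambda$ and trivial coordinates elsewhere. Its image in $Z^\Lambda/K_d\simeq\FF_p$ is $\varepsilon(g)$. So, for $h\in D_d^j$ and admissible $t\leq F_j$, the image of $\mu_t^{D_d}(h)$ in $H_d$ is
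\begin{equation}\label{eq:count}
 \varepsilon(h_1)\cdot|\{\lambda\in\Lambda:t_{C_\lambda}(h)=t\}|\in\FF_p.
\end{equation}
By Lemma~\ref{lem:natural}(i), these are exactly the values of $\mu_t^{H_d}$.

Choose $\gamma_1,\ldots,\gamma_j\in\Gamma$ corresponding to the entries of $h$. The subgroup $t_{C_\lambda}(h)$ is constant on each fibre of the map $\lambda\mapsto(\rho_\lambda(\gamma_1),\ldots,\rho_\lambda(\gamma_j))$. These fibres are the cosets of the kernel of a linear map $\FF_p^d\to V^j$. If $j\leq k$ and $d>k\dim V$, then their size is divisible by $p$, and \eqref{eq:count} vanishes.

Now let $h$ be a generating $m$-tuple of $D_d$ such that every coordinate of $h_1$ is the element $1$ of the algebra $U=\FF_pA$. Then $\varepsilon(h_1)=1$, and the subgroups $t_{C_\lambda}(h)$ are admissible and pairwise distinct. If $t$ is one of them, then \eqref{eq:count} equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
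Let $G$ be tame, and let $H$ be as in (ii). A soluble normal subgroup centralizes every non-abelian chief factor, so $H$ is tame. By Lemma~\ref{lem:pairs}(iii), the direct product of the subnormal subgroups of $H$ has no linked pair. This product generates $\sform(H)$, and Theorem~\ref{thm:B} gives (ii). Clearly (ii) implies (iii) and (iv).

If $G$ is not tame, choose a non-abelian chief factor $X$ and a prime $p$ dividing $|X|$ such that $A=\Aut_G(X)$ is not $p$-free. Then $W=C_p\wr A$ is a quotient of $C_p\wr G$. By Lemma~\ref{lem:witness}, the chain $\C_k\cap\form(W)$ does not become constant, so (iii) fails. Therefore the chain $\C_k$ does not become constant either. By Proposition~\ref{prop:Ck}, (iv) fails too.
\end{proof}

\section{Small counterexamples and the proof of Theorem D}\label{sec:D}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The two orders are attained by the examples of \cite{Bur12} and \cite[Theorem~A]{Lin}. If $\form(G)$ has infinitely many subformations, then $G$ has a linked pair $(X,M)$ by Theorem~\ref{thm:B}. For the corresponding prime $p$, both $G/C_G(X)$ and $C_G(X)$ have a composition factor of order $p$. Hence $|G|\geq p^2|X|\geq240$.

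Suppose that $|G|<28800$ and that $\form(G)$ has infinitely many $S_n$-closed subformations. Their join is $S_n$-closed, and by Theorem~\ref{thm:C} it equals $\form(H)$ for some $H$. By Theorem~\ref{thm:B}, $H$ has a linked pair $(X,M)$, for a prime $p$. Write $X\simeq S^k$ with $S$ simple. Let $(X_0,M_0)$ be the linked pair of $G$ given by Lemma~\ref{lem:pairs}(ii).

\emph{(1) The structure of $G$.}
Since $\form(H)$ is $S_n$-closed, $N_X(H)$ and its quotient $S$ belong to $\form(G)$. By Lemma~\ref{lem:pairs}(ii), $G$ has a chief factor $Y$ with $\Aut_G(Y)\simeq Y\simeq S$. It differs from $X_0$, since $\Aut_G(X_0)$ is not $p$-free. Thus $p^2|S|^{k+1}$ divides $|G|$. This forces $S\simeq A_5$, $k=1$, $p=2$ and $|G|=14400$.

Consequently, $\Aut_G(X_0)\simeq S_5$, and $Z=C_G(X_0)\cap C_G(Y)$ satisfies $G/Z\simeq S_5\times A_5$ and $|Z|=2$. Since $N_{X_0}\leq C_G(Y)$ and $N_Y\leq C_G(X_0)$, we have $N_T\cap C_G(T)\leq Z$ for both non-abelian chief factors $T$ of $G$.

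\emph{(2) A central invariant.}
By (1) and Lemma~\ref{lem:pairs}(i), the subgroup $N_T(K)\cap C_K(T)$ is central for every non-abelian chief factor $T$ of a subdirect power $K$ of $G$. The same then holds for every $K\in\form(G)$. So $N_T(K)$ is a perfect central extension of $A_5$, and it is isomorphic to $A_5$ or $\SL_2(5)$. Let $c_T$ generate its centre. As in \cite[Appendix~B]{Lin}, put $\nu_0(K)=\prod_Tc_T$. By Lemma~\ref{lem:pairs}(i), every epimorphism $K\to J$ maps $\nu_0(K)$ to $\nu_0(J)$.

\emph{(3) The final contradiction.}
The factor $M$ lies below $N_X(H)$, so $N_X(H)\simeq\SL_2(5)$ and $\SL_2(5)\in\form(G)$. Lemma~\ref{lem:pairs}(ii), applied to $\SL_2(5)$, shows that $G$ has an abelian chief factor below $N_Y(G)$. Thus $c_{X_0}$ and $c_Y$ both generate $Z$, and $\nu_0(G)=1$. By (2), $\nu_0$ is then trivial on all subdirect powers of $G$ and on their quotients. But $\nu_0(\SL_2(5))\neq1$, a contradiction.
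\end{proof}

\end{document}
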